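\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimC}{\dim_{\mathrm C}}
\newcommand{\ldimH}{\underline{\dim}_{\mathrm H}}
\newcommand{\ldimC}{\underline{\dim}_{\mathrm C}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[Conformal Dimension of Measures: A Short Proof]
{A Short Proof of the Dichotomy for the Conformal Dimension of Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qiu and Wang showed that a locally finite Borel measure on a metric space
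cannot have positive and finite conformal dimension. We give a short,
self-contained proof. At each scale we shrink a family of well-separated
balls with randomly chosen centers. The new metric comes from an explicit
product of weights, and one induction shows that it is quasisymmetrically
equivalent to the original metric. The construction works in every metric
space. For this reason it also gives the dichotomy for the conformal
dimension based on lower Hausdorff dimension, which Qiu and Wang left open.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and main results}

We first fix terminology. In a metric space $(X,d)$, the symbol $B(x,r)$
stands for the \emph{closed} ball $\{y\in X:d(x,y)\le r\}$. Hausdorff
measure, Hausdorff dimension and diameter are written $\mathcal H^s$,
$\dimH$ and $\diam$. When they refer to a second metric $D$, we write
$\mathcal H^s_D$, $\dimH^D$ and $\diam_D$. The infimum of the empty set is
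$+\infty$.

A homeomorphism $f:(X,d)\to(Y,d_Y)$ is \emph{quasisymmetric} if, for some
homeomorphism $\psi$ of $[0,\infty)$ and all distinct $x,a,b\in X$,
\[
 \frac{d_Y(f(x),f(a))}{d_Y(f(x),f(b))}
 \le\psi\!\left(\frac{d(x,a)}{d(x,b)}\right).
\]
Compositions of such maps are again quasisymmetric. Two metrics on $X$ are
\emph{quasisymmetrically equivalent} if the identity is a quasisymmetric
map between them.

Pansu's conformal dimension \cite{P89} is the infimum of the Hausdorff
dimensions of the quasisymmetric images of a space. Its counterpart for
measures is due to Bate and Orponen \cite{BO18}. Let $\mu$ be a Borel
measure on $X$ that is \emph{locally finite}, meaning that each point lies
in an open set of finite measure, and let $S$ be its support. Set
\[
 \dimH\mu=\inf\{\dimH E:E\text{ Borel},\ \mu(X\setminus E)=0\},
 \qquad
 \dimC\mu=\inf_f\dimH(f_\#\mu).
\]
Here $f$ runs through the quasisymmetric homeomorphisms of $S$ onto metric
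spaces, and $f_\#\mu(A)=\mu(f^{-1}(A))$. The number $\dimC\mu$ is the
\emph{conformal dimension of $\mu$}.

Lebesgue measure has conformal dimension zero, by Tukia \cite{T89} on the
line and by Romney \cite{R19} in higher dimensions. Orponen \cite{Orp17}
obtained the same conclusion for all locally finite measures on $\R$. Bate
and Orponen asked whether the conformal dimension of a measure can ever be
positive and finite. Qiu and Wang \cite[Theorem~1.1]{QW26} recently proved
that it cannot.

\begin{theorem}[Qiu--Wang]\label{thm:main}
If $\mu$ is a locally finite Borel measure on a metric space, then
$\dimC\mu=0$ or $\dimC\mu=+\infty$.
\end{theorem}

In particular $\dimC\mu=0$ on every doubling space, since such a space has
finite Hausdorff dimension. Our purpose is to give a short proof of
Theorem~\ref{thm:main}. As in \cite{QW26}, we derive it from a
dimension-reduction statement.

\begin{theorem}\label{thm:reduction}
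Let $\mu$ be a locally finite Borel measure on a metric space $(X,d)$, and
let $E\subset X$ be a Borel set with $\dimH E<\infty$. There is a Borel set
$F\subset E$ with $\mu(E\setminus F)=0$ and the following property: for
every $p>0$, some metric $D$ on $X$ is quasisymmetrically equivalent to $d$
and satisfies $\dimH^DF\le p$.
\end{theorem}

The reduction theorem \cite[Theorem~1.3]{QW26} follows by taking $X$
separable, $\mu$ a probability measure of full support, and $\mu(E)=1$.
Removing these restrictions has a further consequence. Define the
\emph{lower} dimensions
\[
 \ldimH\mu=\inf\{\dimH E:E\text{ Borel},\ \mu(E)>0\},
 \qquad
 \ldimC\mu=\inf_f\ldimH(f_\#\mu),
\]
with $f$ as before. Whether the dichotomy holds for $\ldimC$ is left open
at the end of \cite[Section~1]{QW26}. The answer is affirmative.

\begin{corollary}\label{cor:lower}
If $\mu$ is a locally finite Borel measure on a metric space, then
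$\ldimC\mu=0$ or $\ldimC\mu=+\infty$.
\end{corollary}

The general plan of our proof is that of Qiu and Wang. One attaches weights
to locations and scales, inserts a small factor $\eta$ at places selected by
sampling from the measure, and defines the new distance as the least cost of
a chain. They carry out this plan on a hyperbolic filling, following Miller
and Tian \cite{MT26,MTTree26}; the method goes back to Carrasco Piaggio
\cite{CP13}. Their weights come from random partitions and are corrected
recursively, and chains are estimated by moving paths between the levels of
the filling. Unbounded and incomplete spaces are then handled by
sphericalization and completion.

Our simplification is to shrink much less. Since $\eta$ is at our disposal,
a typical point need only receive this factor at some positive proportion of
the scales, however small. It is therefore enough to shrink, at each scale,
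a sparse family of balls. A chain crossing a ball of radius $100r$ in small
steps always contains two crossings of balls of radius $r$ that avoid the
family at scale $r$. This observation proves the lower bound for chains by
a direct induction (Lemma~\ref{lem:chain}), with weights given by a closed
formula. No filling, correction of weights or sphericalization is needed.
On the measure side, a single exponential moment takes the place of random
partitions, local dimensions and the strong law of large numbers.

Several other ingredients have precedents. Contracting a well-placed region
at every scale is the mechanism of Romney's example \cite{R19} and of the
shortcut metrics of Le Donne, Li and Rajala \cite{LLR17}. Finding two
smaller crossings inside a crossing is a familiar step in percolation
theory; see \cite[Lemma~3.3]{Rath15}. The device of replacing a weight by
its infimum over nearby points also appears in \cite[Lemma~2.3]{QW26}. Our
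random centers are chosen by Mat\'ern's hard-core rule \cite{Mat86}. They
are analyzed with the first-sample identity of Naor and Tao
\cite[Lemma~2.1]{NT12} and the telescoping product of Mendel and Naor
\cite{MN07}. All that we need from these sources is proved below. We do not
treat the separate result \cite[Theorem~1.4]{QW26} on singular maps of the
cube.

\subsection{Deduction of Theorem~\ref{thm:main} and
Corollary~\ref{cor:lower}}

Both statements follow at once from Theorem~\ref{thm:reduction}.

\begin{proof}[Proof of Theorem~\ref{thm:main} and
Corollary~\ref{cor:lower}]
Suppose that $\dimC\mu<\infty$. Then there are a quasisymmetric
homeomorphism $f:S\to Y$ and a Borel set $E\subset Y$ of full
$f_\#\mu$-measure with $\dimH E<\infty$. The measure $f_\#\mu$ is locally
finite because $f$ is a homeomorphism. Given $p>0$, apply
Theorem~\ref{thm:reduction} on $Y$ to obtain $F$ and $D$. The map
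$f:S\to(Y,D)$ is quasisymmetric, $F$ has full $f_\#\mu$-measure, and
$\dimH^DF\le p$. Thus $\dimC\mu\le p$ for all $p>0$.

The same argument, with ``full measure'' replaced by ``positive measure'',
shows that $\ldimC\mu<\infty$ implies $\ldimC\mu=0$.
\end{proof}

The rest of the paper proves Theorem~\ref{thm:reduction}.
Section~\ref{sec:metric} builds a metric from an arbitrary sequence of
separated sets, and Section~\ref{sec:reduction} adapts these sets to the
measure.

\section{Shrinking separated balls}\label{sec:metric}

In this section $(X,d)$ is any metric space, and no measure is involved.
Subsection~\ref{subsec:weights} introduces the weights,
Subsection~\ref{subsec:chain} bounds the cost of a chain from below, and
Subsection~\ref{subsec:metric} constructs the metric.

\subsection{Separated sets and weights}\label{subsec:weights}

Throughout the paper,
\[
 r_n=100^{-n},\qquad n\in\Z.
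\]
Fix $0<\eta<1$. For each $j\ge1$, let $Z_j\subset X$ be a
\emph{$50r_j$-separated} set, that is, a possibly empty set whose distinct
points are at distance at least $50r_j$. Put $Z_j=\varnothing$ for $j\le0$,
and agree that $d(x,\varnothing)=\infty$. Let
\begin{equation}\label{eq:N}
 N_n(x)=\#\{1\le j\le n:d(x,Z_j)\le r_j\}.
\end{equation}

For $j,n\in\Z$ and $x\in X$, define
\[
 \varphi_j(x)=\max\left\{0,\,2-\frac{d(x,Z_j)}{r_j}\right\},
 \qquad
 w_n(x)=2^{-n}\prod_{j\le n}\eta^{\varphi_j(x)}.
\]
The factors with $j\le0$ equal $1$. Since $0\le\varphi_j\le2$ and
$w_{n+1}=\frac12\eta^{\varphi_{n+1}}w_n$, we have
\begin{gather}
 \tfrac12\eta^2w_n(x)\le w_{n+1}(x)\le\tfrac12w_n(x),
 \label{eq:vertical}\\
 w_{n+1}(x)=\tfrac12w_n(x)
 \quad\text{if }d(x,Z_{n+1})\ge2r_{n+1}.
 \label{eq:half}
\end{gather}
The function $\varphi_j$ is $r_j^{-1}$-Lipschitz, and
$\sum_{j\le n}r_j^{-1}\le2r_n^{-1}$. Therefore
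\begin{equation}\label{eq:horizontal}
 \eta^2w_n(x)\le w_n(y)\le\eta^{-2}w_n(x)
 \quad\text{if }d(x,y)\le r_n.
\end{equation}
Finally, $\varphi_j(x)\ge1$ when $d(x,Z_j)\le r_j$, so
\begin{equation}\label{eq:gain}
 w_n(x)\le\eta^{N_n(x)}\qquad(n\ge1).
\end{equation}

\subsection{A lower bound for chains}\label{subsec:chain}

The \emph{level} of a pair of distinct points $x,y$ is the integer $n$ with
$r_{n+1}<d(x,y)\le r_n$. For such a pair put
\[
 q(x,y)=w_n(x)+w_n(y),
\]
and put $q(x,x)=0$. A \emph{chain} with $m$ steps is a sequence
$x_0,\ldots,x_m$ in $X$, and its \emph{cost} is
$\sum_{i=1}^mq(x_{i-1},x_i)$. We also write
\[
 w_n^*(x)=\inf\{w_n(y):y\in B(x,r_n)\}.
\]

\begin{lemma}\label{lem:chain}
Let $n\in\Z$. Every chain $x_0,\ldots,x_m$ with $d(x_0,x_m)>r_n$ has cost
at least $w_n^*(x_0)$.
\end{lemma}

\begin{proof}
We use induction on $m$, for all $n$ simultaneously. Write $r=r_{n+1}$, so
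that $r_n=100r$. Stopping the chain when it first leaves $B(x_0,r_n)$, we
may assume that $x_0,\ldots,x_{m-1}$ lie in this ball.

If $d(x_{i-1},x_i)>r$ for some $i$, then this pair has level at most $n$,
and \eqref{eq:vertical} gives
\[
 q(x_{i-1},x_i)\ge w_n(x_{i-1})\ge w_n^*(x_0).
\]
This settles, in particular, the case $m=1$.

Suppose now that every step has length at most $r$. For $k=0,1,2,3$, let
$y_k$ be the first point of the chain at distance at least $10kr$ from
$x_0$. Then
\begin{equation}\label{eq:markers}
 10kr\le d(x_0,y_k)<(10k+1)r,
\end{equation}
so these four points occur in order and are more than $9r$ apart. For
$k=0,1,2$, the subchain from $y_k$ to $y_{k+1}$ has fewer than $m$ steps.
By the induction hypothesis, applied with $n+1$, it costs at least
$w_{n+1}^*(y_k)$. The three subchains have no step in common. It therefore
suffices to show that
\begin{equation}\label{eq:two}
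 w_{n+1}^*(y_k)\ge\tfrac12w_n^*(x_0)
 \quad\text{for at least two }k\in\{0,1,2\}.
\end{equation}

By \eqref{eq:markers}, the mutual distances of $y_0,y_1,y_2$ lie between
$9r$ and $32r$. If two of these points were at distance less than $3r$ from
$Z_{n+1}$, then $Z_{n+1}$ would contain two points at a distance between
$3r$ and $38r$. This is impossible, as $Z_{n+1}$ is $50r$-separated. Hence
$d(y_k,Z_{n+1})\ge3r$ for at least two $k\in\{0,1,2\}$. For such $k$,
\eqref{eq:half} shows that $w_{n+1}=\frac12w_n$ on $B(y_k,r)$. This ball is
contained in $B(x_0,r_n)$, and \eqref{eq:two} follows.
\end{proof}

\subsection{The new metric}\label{subsec:metric}

Let $D(x,y)$ be the infimum of the costs of all chains from $x$ to $y$.

\begin{proposition}\label{prop:metric}
The function $D$ is a metric on $X$, quasisymmetrically equivalent to $d$,
and
\begin{equation}\label{eq:diameter}
 \diam_DB(x,r_n)\le4\eta^{-2}\,\eta^{N_n(x)}
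 \qquad(x\in X,\ n\ge1),
\end{equation}
where the ball is taken in the metric $d$.
\end{proposition}

\begin{proof}
Clearly $D$ is symmetric, vanishes on the diagonal and satisfies the
triangle inequality. If the pair $x,y$ has level $k$, then
\begin{equation}\label{eq:comparison}
 \tfrac12\eta^4w_k(x)\le D(x,y)\le2\eta^{-2}w_k(x).
\end{equation}
Indeed, the upper bound follows from $D\le q$ and \eqref{eq:horizontal}.
Since $d(x,y)>r_{k+1}$, Lemma~\ref{lem:chain}, \eqref{eq:horizontal} and
\eqref{eq:vertical} give
\[
 D(x,y)\ge w_{k+1}^*(x)\ge\eta^2w_{k+1}(x)\ge\tfrac12\eta^4w_k(x).
\]
Thus $D$ is a metric. For fixed $x$, the positive numbers $w_k(x)$ decrease
to $0$ as $k\to\infty$, so \eqref{eq:comparison} also shows that $D$ and
$d$ induce the same topology.

Let $x,a,b$ be distinct and put $t=d(x,a)/d(x,b)$. Let $k$ be the level of
$x,a$ and $l$ the level of $x,b$. Then $t>r_{k+1}/r_l$, that is,
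$100^{l-k}<100t$. Define $\beta,\gamma>0$ by $100^\beta=2$ and
$100^\gamma=2\eta^{-2}$. By \eqref{eq:vertical}, the ratio $w_k(x)/w_l(x)$
is at most $100^{\beta(l-k)}$ if $k\ge l$, and at most $100^{\gamma(l-k)}$
if $k<l$. Hence \eqref{eq:comparison} yields
\[
 \frac{D(x,a)}{D(x,b)}
 \le4\eta^{-6}\,\frac{w_k(x)}{w_l(x)}
 \le4\eta^{-6}\bigl((100t)^\beta+(100t)^\gamma\bigr),
\]
which proves quasisymmetry.

Lastly, if $0<d(x,y)\le r_n$, then the pair $x,y$ has level at least $n$.
By \eqref{eq:comparison}, \eqref{eq:vertical} and \eqref{eq:gain},
\[
 D(x,y)\le2\eta^{-2}w_n(x)\le2\eta^{-2}\eta^{N_n(x)},
\]
and \eqref{eq:diameter} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:reduction}}\label{sec:reduction}

In view of \eqref{eq:diameter}, we want $N_n$ to be at least a fixed
multiple of $n$ at the centers of the balls in an efficient cover of $E$.
Subsection~\ref{subsec:random} achieves this, with high probability, for
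each ball whose measure is not too small.
Subsection~\ref{subsec:cover} shows that the remaining balls can be
discarded.

\subsection{Random separated sets}\label{subsec:random}

Recall that $N_n$ is defined from the sets $Z_j$ by \eqref{eq:N}.

\begin{lemma}\label{lem:random}
Let $\nu$ be a Borel probability measure on a separable metric space, and
let $0<c<1$. There are random $50r_j$-separated sets $Z_j$, $j\ge1$, such
that for every point $x$ and every $n\ge1$ with $\nu(B(x,r_n))\ge c^n$,
\[
 \Prob\bigl[N_n(x)\le cn/2\bigr]\le(2/e)^{cn/2}.
\]
\end{lemma}

\begin{proof}
Let $\xi_{j,i}$, $i,j\ge1$, be independent random points with law $\nu$.
Put $\xi_{j,i}$ into $Z_j$ if
\[
 d(\xi_{j,i},\xi_{j,i'})\ge50r_j\quad\text{for all }i'<i.
\]
Then $Z_j$ is $50r_j$-separated. By separability, the distances between
samples are random variables, and hence so is each $N_n(x)$.

Fix $x$ and $n$ as in the statement. For $1\le j\le n$, let $A_j$ be the
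event that the first of the points $\xi_{j,1},\xi_{j,2},\ldots$ to fall in
$B(x,r_{j-1})$ falls in $B(x,r_j)$. The events $A_j$ are independent, with
probabilities
\[
 p_j=\sum_{i\ge1}\bigl(1-\nu(B(x,r_{j-1}))\bigr)^{i-1}\nu(B(x,r_j))
 =\frac{\nu(B(x,r_j))}{\nu(B(x,r_{j-1}))}.
\]
On $A_j$, the sample in question is more than $r_{j-1}-r_j=99r_j$ away from
all earlier ones. It therefore belongs to $Z_j$, and $d(x,Z_j)\le r_j$.
Thus $N_n(x)\ge\sum_{j=1}^n\mathbf 1_{A_j}$.

The product of the $p_j$ telescopes, so the arithmetic--geometric mean
inequality gives
\[
 \frac1n\sum_{j=1}^np_j
 \ge\left(\frac{\nu(B(x,r_n))}{\nu(B(x,r_0))}\right)^{1/n}\ge c.
\]
Consequently
\[
 \E\,2^{-N_n(x)}\le\prod_{j=1}^n\Bigl(1-\frac{p_j}2\Bigr)\le e^{-cn/2},
\]
and Markov's inequality for $2^{-N_n(x)}$ finishes the proof.
\end{proof}

\subsection{The covering argument}\label{subsec:cover}

We now apply the lemma to the centers of a cover of $E$.

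\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
If $\mu(E)=0$, take $F=\varnothing$ and $D=d$. Assume that $\mu(E)>0$.
Fix $s>\dimH E$ and put $c=100^{-s}$, so that $r_n^s=c^n$.

Since $\mathcal H^s(E)=0$, for every $k\ge1$ we can cover $E$ by countably
many balls $B(y,r_n)$, with $y\in E$ and $n\ge k$, such that the $s$-th
powers of their radii sum to at most $2^{-k}$. Let $Y_n$ be the set of
centers of the balls of radius $r_n$ used in all these covers. Then
\begin{equation}\label{eq:cover}
 \sum_{n\ge1}c^n\,\#Y_n\le1.
\end{equation}
In particular, each $Y_n$ is finite. For each $n$, split
$E\cap\bigcup_{y\in Y_n}B(y,r_n)$ into disjoint Borel sets
$U_{n,y}\subset B(y,r_n)$, $y\in Y_n$. Every point of $E$ lies in $U_{n,y}$
for infinitely many pairs $(n,y)$.

The countable set $\bigcup_nY_n$ is dense in $E$, so $E$ is separable. By
local finiteness and the Lindel\"of property, $E$ is a union of Borel sets
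$E_1,E_2,\ldots$ with $0<\mu(E_k)<\infty$. Thus
\[
 \nu(A)=\sum_{k\ge1}2^{-k}\,\frac{\mu(A\cap E_k)}{\mu(E_k)}
\]
is a probability measure on $E$ with the same null sets as $\mu|_E$.

Let $Z_j\subset E$ be the random sets that Lemma~\ref{lem:random} provides
for $\nu$ and $c$, and put $\theta=(2/e)^{c/2}<1$. Call a pair $(n,y)$ with
$y\in Y_n$ \emph{bad} if $N_n(y)\le cn/2$, and \emph{good} otherwise.
Either $\nu(U_{n,y})<c^n$, or the lemma applies at $y$. In both cases
\[
 \nu(U_{n,y})\,\Prob[(n,y)\text{ is bad}]\le c^n+\theta^n\nu(U_{n,y}).
\]
For fixed $n$ the sets $U_{n,y}$ are disjoint, so summing gives
\[
 \E\sum_{(n,y)\text{ bad}}\nu(U_{n,y})
 \le\sum_{n\ge1}c^n\,\#Y_n+\sum_{n\ge1}\theta^n<\infty.
\]
Fix a realization of the sets $Z_j$ for which the sum over bad pairs is
finite. By the Borel--Cantelli lemma, $\nu$-almost every point lies in
$U_{n,y}$ for only finitely many bad pairs. Hence the Borel set
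\[
 F=\bigcap_{k\ge1}\ \bigcup_{\substack{(n,y)\text{ good}\\ n\ge k}}U_{n,y}
\]
satisfies $\nu(E\setminus F)=0$, and so $\mu(E\setminus F)=0$.

Given $p>0$, choose $\eta\in(0,1)$ with $\eta^{c/2}=c^{1/p}$. Let $D$ be
the metric on $X$ that Proposition~\ref{prop:metric} associates with $\eta$
and the sets $Z_j$. It is quasisymmetrically equivalent to $d$, and for
every good pair \eqref{eq:diameter} gives
\[
 \diam_DU_{n,y}\le4\eta^{-2}\eta^{cn/2}=4\eta^{-2}c^{n/p}.
\]
For each $k$, the sets $U_{n,y}$ with $(n,y)$ good and $n\ge k$ cover $F$.
Their $D$-diameters are at most $4\eta^{-2}c^{k/p}$, and the $p$-th powers
of these diameters sum to at most
\[
 (4\eta^{-2})^p\sum_{n\ge k}c^n\,\#Y_n.
\]
By \eqref{eq:cover}, this tends to $0$ as $k\to\infty$. Therefore
$\mathcal H_D^p(F)=0$, and $\dimH^DF\le p$.
\end{proof}

\end{document}
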